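\documentclass[twocolumn]{webofc}
\usepackage[varg]{txfonts}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}
\title{Hyperon neutrinoless double beta decays: the leading contact term and a unitarity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We examine the decays $B_1^-\to B_2^+\ell^-\ell^-$ of spin-1/2 hyperons induced by light Majorana neutrinos. Their leading term in chiral perturbation theory is a contact interaction, which existing predictions omit because its strength is unknown. We show that all six decay amplitudes depend on a single unknown constant $h$ through next-to-leading order in the quark-mass expansion, and give them in closed form with the decuplet included. An exact isospin relation fixes the vector-current part of the $\Sigma^-\to\Sigma^+$ amplitude from the measured $\Sigma$ masses. A model estimate of the axial part, whose octet term nearly cancels, then yields $h=15(4)$~MeV. We also derive a unitarity lower bound on each rate that involves no contact term. Branching ratios that include the leading order are obtained for all six modes.}
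\maketitle

\section{Introduction}
Whether neutrinos are their own antiparticles is an open question, and neutrinoless double beta ($0\nu\beta\beta$) decay is the most direct way to settle it. Nuclei offer by far the best sensitivity. Hyperons extend the search to strange quarks and to muons, and limits have been set by HyperCP and BESIII~\cite{HyperCP,BESIII}. The hyperon rates were first estimated in hadronic loop models with a cutoff or with form factors~\cite{Barbero,Hernandez}. Zhao \textit{et al.} then calculated the one-loop amplitudes in covariant baryon chiral perturbation theory (BChPT)~\cite{Zhao1}. In a longer paper~\cite{Zhao2} they found that renormalization requires contact operators of \emph{lower} order than the loops. The corresponding low-energy constants (LECs) were left for lattice QCD, and the predicted rates do not contain them.

In this work, we supply the missing leading term for $B_1^-(p_1)\to B_2^+(p_2)\ell^-(k_1)\ell^-(k_2)$, where $B_1^-\in\{\Sigma^-,\Xi^-\}$ and $B_2^+\in\{p,\Sigma^+\}$. We reduce the amplitudes through next-to-leading order (NLO) to one LEC and relate its vector part to the mass combination $m_{\Sigma^+}+m_{\Sigma^-}-2m_{\Sigma^0}$. We then bound the rates from below by their absorptive parts. These three steps rely only on symmetry, power counting and unitarity. A model enters in the axial part of the LEC, and we treat that part as an estimate.

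The link between $0\nu\beta\beta$ contact terms and isotensor electromagnetism is due to Cirigliano \textit{et al.} in the two-nucleon system~\cite{Cirigliano18}, as is their estimate from a Cottingham integral~\cite{Cirigliano21}. The use of the flavor $\mathbf{27}$ goes back to Savage~\cite{Savage}, and our bound is modeled on the one for $K_L\to\mu^+\mu^-$~\cite{Sehgal}. To our knowledge, neither the mass relation nor the bound has been given for hyperon $0\nu\beta\beta$ decays.

\section{Theoretical framework}
\subsection{Chiral effective Lagrangian}
Light-neutrino exchange generates the action~\cite{Cirigliano21}
\begin{align}
S_{\rm eff}={}&G_F^2m_{\beta\beta}\int d^4x\,d^4y\int\frac{d^4l}{(2\pi)^4}\frac{e^{-il\cdot(x-y)}}{l^2+i0}\notag\\
&\times\bar\ell_L(x)\gamma^\mu\gamma^\nu C\bar\ell_L^T(y)\;{\rm T}\{J_\mu(x)J_\nu(y)\}\ ,
\label{eq:action}
\end{align}
where $m_{\beta\beta}$ is the effective Majorana mass of flavor $\ell$. The quark current is $J_\mu=\bar q\gamma_\mu(1-\gamma_5)T_+q$, with $T_+=V_{ud}e_{12}+V_{us}e_{13}$ and $e_{ij}$ the $3\times3$ matrix units. Writing $\langle\cdots\rangle$ for the flavor trace, we have
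\begin{align}
T_+^2=0\ ,\qquad T_+BT_+=\langle T_+B\rangle\,T_+
\label{eq:nil}
\end{align}
for any matrix $B$. The external baryons are $\Sigma^-=e_{21}$, $\Xi^-=e_{31}$, $\Sigma^+=e_{12}$ and $p=e_{13}$. We define $V_1=\langle T_+B_1\rangle$ and $V_2=\langle B_2^\dagger T_+\rangle$, so that $V_1V_2=V_{ud}^2,\ V_{ud}V_{us},\ V_{us}^2$ for $\Delta S=0,1,2$.

At the hadronic level we use
\begin{align}
\mathcal L_{\rm eff}=\mathcal L_M^{(2)}+\mathcal L_B^{(1)}+\mathcal L_{\Delta L=2}+\mathcal L_{10}^{(1)}+\mathcal L_{\rm ct}\ .
\end{align}
The first three terms are the meson, octet-baryon and Majorana-mass Lagrangians of Ref.~\cite{Zhao1}, with axial couplings $D$ and $F$. The fourth adds the decuplet~\cite{JM}. It lies a distance $\delta$ above the octet, and its transition coupling is normalized such that $|\mathcal C|=2D$ in the SU(6) limit. We work in the heavy-baryon expansion with $v=(1,\vec0)$.

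The leading contact term is unique. Since $T_+$ is nilpotent and of rank one, it is an SU(3) rotation of a multiple of the highest root vector. Hence $T_+\otimes T_+$ lies entirely in the $(\mathbf{27}_L,\mathbf 1_R)$, and the $\mathbf{27}$ occurs once in $\mathbf 8\otimes\mathbf 8$. Moreover, $\bar\ell_L\sigma^{\mu\nu}C\bar\ell_L^T$ vanishes for identical leptons, and $\bar B\gamma_5B$ vanishes at zero recoil. With $\lambda=u^\dagger T_+u$, where $u$ is the Goldstone matrix, this leaves
\begin{align}
\mathcal L_{\rm ct}=2G_F^2m_{\beta\beta}\,h\,\langle\bar B\lambda\rangle\langle\lambda B\rangle\,\bar\ell_LC\bar\ell_L^T+{\rm h.c.}
\label{eq:ct}
\end{align}
This operator is among the counterterms of Ref.~\cite{Zhao2}. At leading order, every other covariant counterterm reduces to it or vanishes.

\subsection{Decay amplitude}
\label{sec:amp}
With baryon states normalized nonrelativistically, we write
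\begin{align}
\mathcal M&=4G_F^2m_{\beta\beta}V_1V_2\,H_{\mu\nu}L^{\mu\nu}\ ,\notag\\
L^{\mu\nu}&=\bar u_{\ell L}(k_1)\gamma^\mu\gamma^\nu C\bar u_{\ell L}^T(k_2)\ .
\label{eq:M}
\end{align}
We insert a complete set of hadronic states $X$ in Eq.~\eqref{eq:action} and integrate over the times and over $l^0$. In the rest frame of $B_1$ this gives
\begin{align}
-2V_1V_2H^{\mu\nu}={}&\sum_X\int\!\frac{d^3l}{(2\pi)^32|\vec l\,|}
\frac{\langle B_2|J^\nu|X\rangle\langle X|J^\mu|B_1\rangle}{E_X+|\vec l\,|+E_1-m_1-i0}\notag\\
&+(k_1,\mu\leftrightarrow k_2,\nu)\ ,
\label{eq:spec}
\end{align}
where $E_i=k_i^0$, $m_i$ is the mass of $B_i$, and $X$ has momentum $-\vec k_1-\vec l$. The integral converges in QCD, because a local operator of charge two has at least dimension six~\cite{Cirigliano21}. For $k_1=k_2$ the tensor is symmetric, so that only $H\equiv H^\mu{}_\mu$ enters Eq.~\eqref{eq:M}.

We count $M_\pi\sim M_K\sim\delta\sim p$. The octet mass differences are linear in the quark masses. The energy release $Q=m_1-m_2$ is therefore $\mathcal O(p^2)$, and so are the lepton momenta of a physical decay. Here we depart from Ref.~\cite{Zhao2}, where these momenta are counted as $\mathcal O(p)$. The contributions to $H_{\mu\nu}$ are ordered as follows.
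\begin{itemize}
\item Equation~\eqref{eq:ct} gives $H=h$ at tree level and terms of $\mathcal O(p^2)$ at one loop.
\item Neutrino exchange with leading vertices and $L$ loops is of $\mathcal O(p^{2L-1})$.
\item Contact terms with a quark mass or a derivative start at $\mathcal O(p^2)$, since at tree level a derivative yields an external residual momentum. Powers of $\delta$ alone are absorbed in $h$.
\item Contact terms that require a meson or a decuplet field enter through loops, at $\mathcal O(p^2)$ or beyond. The only possible exception is the nonderivative mesonic operator $\langle\lambda\lambda\rangle$, which vanishes by Eq.~\eqref{eq:nil}.
\end{itemize}
Through NLO, i.e., $\mathcal O(p)$, we thus need $h$ and the one-loop graphs at $k_i=0$ with a degenerate octet.

A leading-order current of flavor $t\in\{e_{12},e_{13}\}$ and momentum $l$ acts on the baryons as
\begin{align}
J_t^\mu=v^\mu f_t-\Big(g^{\mu\alpha}-\frac{l^\mu l^\alpha}{l^2-M_t^2}\Big)a_{t\alpha}\ ,\quad a_t^\alpha=(0,\vec a_t)\ ,
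\label{eq:cur}
\end{align}
with $M_t=M_\pi$ or $M_K$. Within the octet, $\vec a_t=g_t\vec\sigma$ and
\begin{align}
f_tB&=[t,B]\ ,\notag\\
g_tB&=F[t,B]+D\big(\{t,B\}-\tfrac23\langle tB\rangle\big)\ .
\label{eq:fg}
\end{align}
Only $\vec a_t$ connects the octet to the decuplet. The product of two currents~\eqref{eq:cur} contains diagrams (a), (b), (e) and (f) of Ref.~\cite{Zhao1}. The seagull diagrams involve the commutator of the two flavor matrices and vanish.

For $t=T_+$, Eqs.~\eqref{eq:nil} and \eqref{eq:fg} give
\begin{align}
f^2B&=-2\langle T_+B\rangle T_+\ ,\notag\\
g^2B&=\big[2(D^2-F^2)-\tfrac43D^2\big]\langle T_+B\rangle T_+\ .
\label{eq:f2}
\end{align}
Let $\Pi_R$ project on the intermediate multiplet $R=8,10$. Because the $\mathbf{27}$ is unique, $\vec a\cdot\Pi_R\vec a=3c_Rf^2$ on the octet, with the same $c_R$ in all channels:
\begin{align}
c_8=F^2-\frac{D^2}{3}\ ,\qquad c_{10}=\frac{\mathcal C^2}{18}\ .
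\label{eq:c}
\end{align}
The first value follows from Eq.~\eqref{eq:f2}. The second is $\mathcal C^2$ times a group factor, which can be read off in the SU(6) representation $\vec a=\sum_j\vec\sigma_jT_{+j}$, where $D=1$, $F=2/3$ and $|\mathcal C|=2$. There the two converted quarks have equal flavor and hence spin one, so $\vec a\cdot\vec a=f^2$. It follows that $c_{10}=1/3-1/9=\mathcal C^2/18$.

Let $M$ and $M'$ be the meson masses at the two vertices, namely $(M_\pi,M_\pi)$, $(M_\pi,M_K)$ and $(M_K,M_K)$ for $\Delta S=0,1,2$. In the contraction of the currents, the vector--axial terms are odd in $\vec l$ and drop out. The axial--axial term is
\begin{align}
-\vec a\cdot\vec a-\frac{(\vec l\cdot\vec a)^2}{l^2}(1-P)\ ,\quad
P=\frac{M^2M'^2}{(l^2-M^2)(l^2-M'^2)}\ .
\end{align}
We rotate to Euclidean momenta, with $l^2=-q^2$ and $|\vec l\,|=q\sin\theta$. For an intermediate state of excitation energy $\delta$, the direct and crossed baryon propagators add up to $2\delta/(\delta^2+q^2\cos^2\theta)$. The two angular integrals needed are
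\begin{align}
\frac1\pi\int_0^\pi\frac{q\delta\sin^2\theta\,d\theta}{\delta^2+q^2\cos^2\theta}&=\frac{\sqrt{q^2+\delta^2}-\delta}{q}\equiv r_{10}\ ,\notag\\
\frac1\pi\int_0^\pi\frac{q\delta\sin^4\theta\,d\theta}{\delta^2+q^2\cos^2\theta}&=\frac{r_{10}(3+r_{10}^2)}{4}\equiv w_{10}\ .
\end{align}
The limit $\delta\to0^+$ gives $r_8=w_8=1$. The loop is then
\begin{align}
H_{\rm loop}=\int_0^\infty\!\frac{dq}{2\pi^2}\Big\{1-\sum_Rc_R\big[3r_R-w_R(1-P)\big]\Big\}\ .
\label{eq:loop}
\end{align}
The terms without $P$ depend neither on the quark masses nor on the channel, and we absorb them in $h$. This makes $h$ the amplitude in the chiral limit, independent of the regulator. The remainder converges, and the complete NLO amplitude reads
\begin{align}
\boxed{H=h-\frac{c_8}{4\pi}\frac{MM'}{M+M'}-\frac{c_{10}}{2\pi^2}\,\Phi(M,M')}
\label{eq:NLO}
\end{align}
with
\begin{align}
\Phi=\int_0^\infty\!dq\,w_{10}P=M^2M'^2\,\frac{K(M)-K(M')}{M'^2-M^2}\ .
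\end{align}
Here $K(M)=\int_0^\infty dq\,w_{10}/(q^2+M^2)$, and the limit is understood for $M=M'$. The substitution $y=\sqrt{q^2+\delta^2}$ turns $w_{10}\,dq$ into $y(y+\delta/2)\,dy/(y+\delta)^2$. Partial fractions then give
\begin{align}
K(M)={}&\frac{\delta}{4M^2}+\frac{\delta(2\delta^2-3M^2)}{2M^4}\ln\frac{M}{2\delta}\notag\\
&+\frac{(M^2-\delta^2)^{3/2}}{M^4}\arccos\frac{\delta}{M}\ .
\end{align}
For $M<\delta$, the last term is $(\delta^2-M^2)^{3/2}M^{-4}\,{\rm arccosh}(\delta/M)$. By Eq.~\eqref{eq:NLO}, any one channel determines all the others.

\subsection{Relation to the $\Sigma$ masses}
Consider $\Sigma^-\to\Sigma^+$ in isospin-symmetric QCD, where $k_i=0$. No chiral expansion is made in this subsection. For any current $j$, define the operator on the $\Sigma$ triplet
\begin{align}
\mathcal K[j]=\sum_X\int\frac{d^3l}{(2\pi)^3|\vec l\,|}\frac{j^\mu|X\rangle\langle X|j_\mu}{E_X+|\vec l\,|-m_\Sigma-i0}\ .
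\label{eq:K}
\end{align}
Let $\mathcal V_t$ and $\mathcal A_t$ be the vector and axial currents of a complex isospin generator $t$. By the Wigner--Eckart theorem, the $I=2$ parts of $\mathcal K[\mathcal V_t]$ and $\mathcal K[\mathcal A_t]$ are multiples of the $I=2$ part of $f_t^2$. We call the two coefficients $H^V$ and $H^A$. They do not depend on $t$.

For the weak current, Eq.~\eqref{eq:spec} states that $-2V_{ud}^2H=\langle\Sigma^+|\mathcal K[J]|\Sigma^-\rangle$, which is purely $I=2$. Parity forbids vector--axial interference at rest. With Eq.~\eqref{eq:f2} we find $H=H^V+H^A$.

On the other hand, the electromagnetic mass shift is $(e^2/2)\,{\rm Re}\,\mathcal K[j_{\rm em}]$~\cite{Cottingham}, up to counterterms with $I\le1$. The current $j_{\rm em}$ is $\mathcal V_{I_3}$ plus an isoscalar, so the shift equals $(e^2/2)\,{\rm Re}\,H^V I_3^2$ plus terms with $I\le1$. Those terms cancel in
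\begin{align}
\Delta_\Sigma=m_{\Sigma^+}+m_{\Sigma^-}-2m_{\Sigma^0}\ ,
\end{align}
and so does the term linear in $m_d-m_u$. The $\mathcal O(e^2)$ part of this combination is therefore $\Delta_\Sigma^\gamma=e^2\,{\rm Re}\,H^V$, and
\begin{align}
\boxed{{\rm Re}\,H(\Sigma^-\to\Sigma^+)=\frac{\Delta_\Sigma^\gamma}{e^2}+{\rm Re}\,H^A}\ .
\label{eq:exact}
\end{align}
This holds to all orders in the strong interaction, for any $m_s$ and $m_u=m_d$. The first term sums the elastic, inelastic and short-distance contributions of the vector current.

\subsection{Unitarity bound}
The identity $1/(x-i0)={\rm PV}(1/x)+i\pi\delta(x)$, applied to Eq.~\eqref{eq:spec}, splits the amplitude into dispersive and absorptive parts, $\mathcal M=\mathcal M_{\rm d}+i\mathcal M_{\rm a}$. The phase of $m_{\beta\beta}V_1V_2$ is an overall factor and can be dropped. Both parts are then invariant under time reversal, because they are built from time-reversal invariant vertices and real functions of the Hamiltonian.

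Time reversal followed by a rotation through $\pi$ about the normal to the decay plane restores all external momenta. The final state consists of one hadron and free leptons, so it carries no rescattering phase. As matrices in spin space, the two parts therefore obey $\mathcal M_{\rm d,a}^*=U_f\mathcal M_{\rm d,a}U_i^\dagger$ with the \emph{same} unitary matrices $U_{i,f}$. Hence ${\rm Tr}[\mathcal M_{\rm d}^\dagger\mathcal M_{\rm a}]$ is real, and the interference term vanishes in the spin sum. At each point of the Dalitz plot,
\begin{align}
\boxed{d\Gamma=d\Gamma_{\rm d}+d\Gamma_{\rm a}\ \ge\ d\Gamma_{\rm a}}\ .
\label{eq:bound}
\end{align}
For the action~\eqref{eq:action}, this is exact in the strong interaction. The right-hand side contains only on-shell matrix elements of single weak currents. No value of the contact terms can cancel it.

We now evaluate $\mathcal M_{\rm a}$ at its leading order, $\mathcal O(Q)$. On the cut, $|\vec l\,|\lesssim Q$. Only octet states $b$ contribute at this order, and the meson poles in Eq.~\eqref{eq:cur} are of relative order $Q^2/M_t^2$. Let $(f,g)$ and $(f',g')$ be the couplings~\eqref{eq:fg} for $B_1\to b$ and $b\to B_2$, without quark-mixing factors.

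In two-component form, $L^{\mu\nu}=\xi_1^\dagger\bar\tau^\mu\tau^\nu\eta_2$, where $\tau^\mu=(1,\vec\tau)$ and $\bar\tau^\mu=(1,-\vec\tau)$ are Pauli matrices on the lepton line. If lepton 1 is emitted first, the numerator of Eq.~\eqref{eq:spec} produces
\begin{align}
ff'+(fg'-gf')\,\vec\sigma\cdot\vec\tau-gg'\,\sigma^j\sigma^i\,\tau^i\tau^j\ ,
\end{align}
where $\sigma^j\sigma^i\tau^i\tau^j=3+2\vec\sigma\cdot\vec\tau$. In the crossed term, the sign of $\vec\sigma\cdot\vec\tau$ is reversed. After division by the factor $-2$ of Eq.~\eqref{eq:spec}, the two numerators are $\alpha_b\pm\beta_b\,\vec\sigma\cdot\vec\tau$, with
\begin{align}
\alpha_b=\frac{3gg'-ff'}{2}\ ,\qquad\beta_b=gg'+\frac{gf'-fg'}{2}\ .
\label{eq:ab}
\end{align}
For example, $\Sigma^-\to n\to p$ has $(f,g)=(-1,D-F)$ and $(f',g')=(1,D+F)$. All coefficients are collected in table~\ref{tab:ab}. In each channel they satisfy $\sum_b\alpha_b=1-3c_8$ and $\sum_b\beta_b=-2c_8$, as required by Eq.~\eqref{eq:f2} and $[f,g]=0$.

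\begin{table}[t]
\centering
\caption{Coefficients~\eqref{eq:ab} for $D=0.804$ and $F=0.463$. Mass differences are in MeV.}
\label{tab:ab}
\begin{tabular}{lcrrr}
\hline
 & $b$ & $m_1-m_b$ & $\alpha_b$ & $\beta_b$\\
\hline
$\Sigma^-\to\Sigma^+$ & $\Lambda$ & 81.8 & 0.646 & 0.431\\
 & $\Sigma^0$ & 4.8 & 0.357 & $-0.429$\\
\hline
$\Sigma^-\to p$ & $n$ & 257.9 & 1.148 & 1.236\\
 & $\Lambda$ & 81.8 & $-0.882$ & $-0.990$\\
 & $\Sigma^0$ & 4.8 & 0.737 & $-0.244$\\
\hline
$\Xi^-\to\Sigma^+$ & $\Lambda$ & 206.0 & 0.235 & $-0.245$\\
 & $\Sigma^0$ & 129.1 & $-0.380$ & $-0.989$\\
 & $\Xi^0$ & 6.9 & 1.148 & 1.236\\
\hline
$\Xi^-\to p$ & $\Lambda$ & 206.0 & 0.429 & 0.188\\
 & $\Sigma^0$ & 129.1 & 0.574 & $-0.186$\\
\hline
\end{tabular}
\end{table}

With $\omega_{bi}=m_1-m_b-E_i$ and a cutoff $\mu\gg|\omega_{bi}|$, the radial integral is
\begin{align}
\int_0^\mu\frac{dl}{4\pi^2}\frac{l}{l-\omega_{bi}-i0}\simeq\frac{1}{4\pi^2}\Big[\mu+\omega_{bi}\ln\frac{\mu}{-\omega_{bi}-i0}\Big]\ .
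\label{eq:log}
\end{align}
Its imaginary part is $\omega_{bi}^+/4\pi$, where $\omega^+=\max(\omega,0)$. Adding this to the dispersive part~\eqref{eq:NLO}, we obtain
\begin{align}
H_{\mu\nu}L^{\mu\nu}&=\xi_1^\dagger\big[H+iA_0+iA_1\,\vec\sigma\cdot\vec\tau\big]\eta_2\ ,\notag\\
A_0&=\frac1{4\pi}\sum_b\alpha_b\,(\omega_{b1}^++\omega_{b2}^+)\ ,\notag\\
A_1&=\frac1{4\pi}\sum_b\beta_b\,(\omega_{b1}^+-\omega_{b2}^+)\ .
\label{eq:A}
\end{align}
The loops of Refs.~\cite{Barbero,Hernandez,Zhao1,Zhao2} contain the same cuts, together with real parts that depend on a regulator or a subtraction scheme.

After summing over spins and averaging over directions, each lepton density matrix becomes $E_i$ times the unit matrix. The squared modulus of $H_{\mu\nu}L^{\mu\nu}$ then averages to $2E_1E_2(H^2+A_0^2+3A_1^2)$. Including the factor $1/2$ for identical leptons,
\begin{align}
\frac{d\Gamma}{dE_1}={}&\frac{2G_F^4|m_{\beta\beta}V_1V_2|^2}{\pi^3}\,\rho\,|\vec k_1|E_1|\vec k_2|E_2\notag\\
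&\times\big(H^2+A_0^2+3A_1^2\big)\ ,
\label{eq:rate}
\end{align}
with $E_2=Q-E_1$. In the static limit $\rho=1$. We take $\rho=[(m_1+m_2)/2m_1]^3$, which reproduces the relativistic width of the contact term up to relative order $Q^2/(m_1+m_2)^2$.

\section{Results}
We use $G_F=1.1664\times10^{-5}$~GeV$^{-2}$, $|V_{ud}|=0.97367$, $|V_{us}|=0.22431$, and the masses and lifetimes of Ref.~\cite{PDG}. Semileptonic decays give $D=0.804$ and $F=0.463$~\cite{CSW}. The ratio $F/D=0.576$ happens to lie very close to $1/\sqrt3$, so that $c_8=-0.001$. We set $c_8=0.00(4)$, which also covers the couplings of Ref.~\cite{Zhao1}. For the decuplet we take $\delta=230$~MeV and $|\mathcal C|=1.5(3)$. With the charged meson masses, $\Phi=14$, $34$ and $129$~MeV for $\Delta S=0,1,2$. The numbers below were evaluated by hand, using series expansions or Simpson's rule for the one-dimensional integrals where convenient.

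\subsection{The leading constant}
The measured masses give $\Delta_\Sigma=1.535(90)$~MeV, which is known to be mainly electromagnetic~\cite{Lebed}. At second order in isospin breaking, $\Sigma^0$--$\Lambda$ mixing is enhanced by a small energy denominator. The mixing matrix element is $1.14$~MeV~\cite{DvH}, and it contributes $-2(1.14)^2/77=-0.034$~MeV. We subtract this with a 100\% error and find
\begin{align}
{\rm Re}\,H^V=\Delta_\Sigma^\gamma/e^2=17.1(1.1)~{\rm MeV}\ .
\label{eq:HV}
\end{align}

The axial part requires a model. Isotensor Cottingham integrals are expected to be dominated by the lowest states~\cite{Harari}. In the spirit of Ref.~\cite{Cirigliano21}, we therefore insert dipole form factors $G_{V,A}=(1+q^2/M_{V,A}^2)^{-2}$ in Eq.~\eqref{eq:loop}.

One more NLO term appears when $H^V$ and $H^A$ are taken separately. It comes from the mesonic operator responsible for $M_{\pi^\pm}^2-M_{\pi^0}^2=2e^2F_\pi^2Z$, with $Z=0.81$~\cite{Urech}. The pion self-energy of a baryon is
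\begin{align}
-\frac{1}{2F_\pi^2}\sum_{R,c}\int\frac{dq}{2\pi^2}\,\frac{w_R\,q^4}{q^2+M_{\pi^c}^2}\,\frac{\vec a_{I_c}\cdot\Pi_R\vec a_{I_c}}{3}\ ,
\end{align}
where $c=1,2,3$ is the isospin index. Expanding the $c=3$ term in $Z$ gives the contribution to $H^V$. The operator couples a left-handed to a right-handed current, so it contributes to $H^A$ with the opposite sign. Altogether,
\begin{align}
H^V&\simeq\frac{5M_V}{64\pi}-\frac{Z}{\pi^2}\sum_Rc_RY_R\ ,\label{eq:HVmod}\\
H^A&\simeq-\frac1{2\pi^2}\sum_Rc_R\,(W_R-2ZY_R)\ ,\label{eq:HAmod}
\end{align}
where
\begin{align}
W_R&=\int_0^\infty dq\,G_A^2\,\big[3r_R-w_R(1-P)\big]\ ,\notag\\
Y_R&=\int_0^\infty dq\,G_A^2\,\frac{w_R\,q^4}{(q^2+M_\pi^2)^2}\ .
\end{align}
For $M_A=1.1$~GeV, we find $(W_8,Y_8)=(1.18,0.30)$~GeV and $(W_{10},Y_{10})=(0.550,0.155)$~GeV.

The model can be tested on the vector part. With $M_V=0.843$~GeV, Eq.~\eqref{eq:HVmod} gives $21.0-1.6=19.4$~MeV, which is 13\% above the measured value~\eqref{eq:HV}. The first term alone is too large by $3.9$~MeV. We assign this larger absolute discrepancy to the effects omitted from $H^A$, such as recoil and higher states. We add in quadrature $1.4$~MeV from $c_8$, $0.8$~MeV from $\mathcal C$, and $0.4$~MeV from varying $M_A$ by $0.2$~GeV. The outcome is $H^A=-1.9(4.2)$~MeV. Equations~\eqref{eq:NLO} and \eqref{eq:exact} then give, at NLO,
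\begin{align}
h=15.3\pm1.1_{\rm exp}\pm4.2_{\rm axial}~{\rm MeV}\ .
\label{eq:h}
\end{align}
The second error is a model estimate and not a strict bound. The central value is dominated by the measured term, because the octet contribution to $H^A$ cancels.

\subsection{Branching ratios}
Integrating Eq.~\eqref{eq:rate}, we write
\begin{align}
\mathcal B=\mathcal N\,\frac{H^2+\bar A^2}{{\rm MeV}^2}\,\Big|\frac{m_{\beta\beta}}{\rm eV}\Big|^2\ ,
\label{eq:B}
\end{align}
where $\bar A^2$ is the phase-space average of $A_0^2+3A_1^2$. Setting $H=0$ gives the unitarity bound $\mathcal B_{\rm a}$. The results are shown in table~\ref{tab:B}. As a simple check, keep only the neutron in $\Sigma^-\to pe^-e^-$ and neglect $m_e$ and $m_n-m_p$. Then $\bar A=(Q/4\pi)(\alpha_n^2+3\beta_n^2/7)^{1/2}=29$~MeV, close to the full value of $27$~MeV.

\begin{table*}[t]
\centering
\caption{Amplitudes and branching ratios for $|m_{\beta\beta}|=1$~eV. The unitarity bound $\mathcal B_{\rm a}$ is evaluated at leading order and is independent of $h$. The last column results from shifting $H$ by $\pm8$~MeV and $\bar A$ by $\pm30\%$ in the same direction.}
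\label{tab:B}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccccc}
\hline
Mode & $\mathcal N$ & $H$ [MeV] & $\bar A$ [MeV] & $\mathcal B_{\rm a}$ & $\mathcal B$ & Range of $\mathcal B$\\
\hline
$\Sigma^-\to\Sigma^+e^-e^-$ & $2.63\times10^{-43}$ & 15.2 & 8.1 & $1.7\times10^{-41}$ & $7.8\times10^{-41}$ & $(2\text{--}17)\times10^{-41}$\\
$\Sigma^-\to p\,e^-e^-$ & $3.54\times10^{-37}$ & 15.1 & 27.2 & $2.6\times10^{-34}$ & $3.4\times10^{-34}$ & $(1.5\text{--}6.3)\times10^{-34}$\\
$\Sigma^-\to p\,\mu^-\mu^-$ & $3.19\times10^{-38}$ & 15.1 & 23.8 & $1.8\times10^{-35}$ & $2.5\times10^{-35}$ & $(1.0\text{--}4.8)\times10^{-35}$\\
$\Xi^-\to\Sigma^+e^-e^-$ & $1.64\times10^{-38}$ & 15.1 & 8.6 & $1.2\times10^{-36}$ & $5.0\times10^{-36}$ & $(1.4\text{--}11)\times10^{-36}$\\
$\Xi^-\to p\,e^-e^-$ & $1.30\times10^{-37}$ & 14.5 & 4.4 & $2.5\times10^{-36}$ & $3.0\times10^{-35}$ & $(0.7\text{--}7.0)\times10^{-35}$\\
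$\Xi^-\to p\,\mu^-\mu^-$ & $5.62\times10^{-38}$ & 14.5 & 2.4 & $3.2\times10^{-37}$ & $1.2\times10^{-35}$ & $(0.3\text{--}2.9)\times10^{-35}$\\
\hline
\end{tabular}
\end{table*}

The physical values of $Q$ are not small, and the truncation errors are sizable. To gauge the $\mathcal O(p^2)$ terms in $H$, we evaluate the real logarithms of Eq.~\eqref{eq:log} at $E_1=E_2$ and $\mu=0.5$~GeV. They amount to $5$, $9$, $-8$ and $-3$~MeV for the four transitions of table~\ref{tab:ab}. We do not add them to the central values, since further loops and LECs enter at the same order. Their root mean square, combined with the errors of Eq.~\eqref{eq:h}, gives an uncertainty of $8$~MeV on $H$.

For $\bar A$ we allow 30\% for recoil, weak magnetism, form factors, multihadron states and meson poles. The pion pole deserves a comment, because $Q>M_\pi$ in $\Sigma^-\to p$. At the $n\to p$ vertex, with momentum transfer $\vec\kappa$, it replaces the factor $3$ in Eq.~\eqref{eq:ab} by $3-\vec\kappa^{\,2}/(\vec\kappa^{\,2}+M_\pi^2)$. This lowers $\alpha_n$ by at most 19\%, however light the pion is.

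The modes fall into two groups. For $\Xi^-\to p$, the dispersive term, which is almost entirely $h$, provides more than 90\% of the central rate. This group includes the channel searched for by HyperCP. For $\Sigma^-\to p$, the neutron cut outweighs the formally leading term, and over 70\% of the central rate is independent of unknown LECs. The two modes with a final $\Sigma^+$ are closer to the first group, with a dispersive share of about 75\%.

Our rates are lower than the published ones. In the units of table~\ref{tab:B}, the models of Refs.~\cite{Barbero,Hernandez} give $(7\text{--}8)\times10^{-33}$ for $\Sigma^-\to pe^-e^-$. The loop results quoted in Ref.~\cite{Zhao2} reach the order of $10^{-29}$ for the electronic modes. By Eq.~\eqref{eq:B}, the latter value would need an amplitude of several GeV, so the contact term does not explain the difference. We have not traced the origin of these discrepancies, but our normalization passes two checks. First, the loop normalization reproduces $\Delta_\Sigma$ through Eq.~\eqref{eq:HVmod}. Second, for a nucleus of radius $R_A$ and Fermi matrix element $M_F$, Eq.~\eqref{eq:K} corresponds to $|2H|=|M_F|/4\pi R_A$. Equation~\eqref{eq:rate} then yields the standard prefactor $G_F^4/(32\pi^5R_A^2)$ of the nuclear rate~\cite{Doi}.

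\section{Summary}
We have obtained chiral predictions for the six hyperon $0\nu\beta\beta$ decays that include the leading contact term. Through NLO, the amplitudes take the closed form~\eqref{eq:NLO} and depend on one unknown constant. The exact relation~\eqref{eq:exact} ties its vector part to the $\Sigma$ masses, and an estimate of the axial part leads to $h=15(4)$~MeV. Independently of that estimate, the rates obey the bound~\eqref{eq:bound}, whose leading-order value for $\Sigma^-\to pe^-e^-$ is $\mathcal B_{\rm a}=2.6\times10^{-34}\,|m_{\beta\beta}/{\rm eV}|^2$. All rates lie far below experimental reach, so a signal would require a mechanism other than light-neutrino exchange. A lattice calculation of the single forward matrix element $H^A$ would remove the remaining model dependence at this order.

\end{document}
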